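# Maximum likelihood characterization of location families beyond log-concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauss identified the normal law by the form of the maximum likelihood estimator (MLE) of its location. Duerinckx, Ley and Swan extended this to strictly log-concave $C^1$ densities on the line, and found the least sample size at which such a density is identified, up to powers, among differentiable competitors. We show that the same sample size suffices against all measurable competitors, which settles two of their open problems, and we extend the result to $\mathbb R^d$. We then remove log-concavity. For $C^2$ densities with a unique, nondegenerate global mode and a mild growth condition, we determine the minimal necessary sample size to within one observation. For the Cauchy and Student laws it is exactly three in every dimension. Finally, when infinitely many sample sizes are available, a characterization holds for every continuous positive density that vanishes at infinity.

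## 1. Introduction

A characterization theorem singles out a class of laws by one of its properties. In an *MLE characterization* the property is the form of a maximum likelihood estimator. One fixes a target density $f$ and asks which densities $g$ produce the same estimator. This paper treats location parameters and addresses three questions: which targets can be characterized, how regular $g$ must be, and how many observations are needed.

### 1.1. A brief history of the problem

Gauss [9] proved that a differentiable density whose location MLE is always the sample mean is normal. Teicher [16] replaced differentiability by a semicontinuity condition, using the sample sizes 2 and 3 together; see also Findeisen [7]. Multivariate versions are due to Marshall and Olkin [12] and Stadje [15]. Azzalini and Genton [2] needed only one sample size $n\ge3$, under a differentiability assumption. The Laplace law is treated by Kagan, Linnik and Rao [10], and Ley [11] gives a later overview.

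The general result is due to Duerinckx, Ley and Swan [6, Theorem 4.1]; a spherical counterpart is in [5]. Let $f$ and $g$ be positive $C^1$ densities on $\mathbb R$, and let the score $-f'/f$ be strictly increasing with range $(-P^-,P^+)$. Put
$$N_f=\Big\lceil 1+\frac{\max(P^-,P^+)}{\min(P^-,P^+)}\Big\rceil,\qquad \infty/\infty:=1 .$$
If the two MLEs agree on all samples of one size $n\ge\max\{3,N_f\}$, then $g=cf^\lambda$, and this threshold is sharp. For $g$ merely continuous, their Theorem 4.2 requires a symmetric target and two sample sizes, and they ask whether either requirement can be dropped. Non-monotone scores, such as that of the Student law, lie outside their location theorems. Non-invertible scores and multivariate parameters appear among the open problems of [6, Section 8].

A related literature allows arbitrarily large samples. Barczy and Páles [3] show that two scalar estimating functions with the same estimator for all sample sizes are proportional. They allow a general parameter, but each estimating equation must have a single sign change. Osband's principle [13, 8, 4] gives similar conclusions at the population level, for equations that identify the parameter. The Cauchy likelihood equation, which can have several roots, satisfies neither condition.

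### 1.2. Purpose of the paper

We prove three results, each in every dimension.

- **Strictly log-concave $C^1$ targets (Theorem 4.1).** One sample size $n\ge\max\{3,N_f\}$ characterizes $f$ among all densities, with no assumption of continuity, positivity or symmetry. For $d=1$ this contains Theorems 4.1 and 4.2 of [6] and answers both questions above.
- **Smooth targets that need not be log-concave or unimodal (Theorem 5.1).** With a suitable extension of $N_f$, the minimal necessary sample size is $N_f$ or $N_f+1$. Both values occur.
- **Continuous targets (Theorem 6.1).** Infinitely many sample sizes characterize $f$ among continuous positive densities. In this generality no finite set of sample sizes need suffice.

In each case $g$ is obtained from $f$ by raising the densities of independent components of $f$ to positive powers.

### 1.3. Outline of the paper

Section 2 sets the notation and describes the equivalence classes. Section 3 defines the minimal covering sample size for general targets. The three theorems are proved in Sections 4, 5 and 6. Section 7 contains examples and Section 8 lists what remains open.

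## 2. Notations and equivalence classes

A *density* is a Lebesgue measurable function $g:\mathbb R^d\to[0,\infty)$ with integral 1. We do not identify functions that agree almost everywhere. For a sample $\mathbf x\in(\mathbb R^d)^n$, let $M_g(\mathbf x)$ be the set of maximizers of $\theta\mapsto\prod_i g(x_i-\theta)$.

A *target* is a continuous positive density that tends to 0 at infinity. Throughout, $f$ is a target, so $M_f(\mathbf x)$ is never empty. We express the sharing of an MLE in a weak form:
$$M_f(\mathbf x)\cap M_g(\mathbf x)\neq\emptyset\quad\text{for all }\mathbf x\in(\mathbb R^d)^n. \tag{$S_n$}$$

Translating $f$ and $g$ together, we assume that $f$ is maximal at 0. We write
$$\rho=\log\frac{f(0)}{f},\qquad \varphi=\nabla\rho,\qquad \sigma=\log\frac{g(0)}{g},\qquad F_{\mathbf y}(t)=\sum_i\rho(y_i+t),$$
where the score $\varphi$ is used when it exists and $\sigma$ is used when $g(0)>0$. Thus $\rho\ge0=\rho(0)$ and $\rho\to\infty$ at infinity. We consider two classes of targets.

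- **(A1)** $\rho$ is $C^1$ and strictly convex.
- **(A2)** $\rho$ is $C^2$ and vanishes only at 0, the matrix $\nabla^2\rho(0)$ is positive definite, and $|\varphi|\le C(1+\rho)$ for some constant $C$.

For $d=1$, (A1) is the hypothesis of [6, Theorem 4.1]. Condition (A2) allows any number of secondary modes, and tails ranging from polynomial to doubly exponential.

Under either condition, $(S_n)$ applied to the sample $(0,\dots,0)$ shows that $g$ is maximal at 0. Hence $\sigma$ is defined and takes values in $[0,\infty]$. Moreover, $(S_n)$ gives
$$\sum_{i=1}^n\sigma(y_i)\le\sum_{i=1}^n\sigma(y_i+t)\quad\text{for all }t,\ \text{ if 0 is the only minimizer of }F_{\mathbf y}. \tag{2.1}$$

The *equivalence class* $\mathcal E(f)$ consists of the densities
$$g=c\exp\Big(-\sum_{j=1}^m\lambda_j\,\rho\circ\pi_j\Big),\qquad c,\lambda_1,\dots,\lambda_m>0,$$
where the $\pi_j$ are the projections of a decomposition $\mathbb R^d=V_1\oplus\dots\oplus V_m$ into nonzero subspaces such that $\rho=\sum_j\rho\circ\pi_j$. The choice $m=1$ is always allowed. If $f$ does not split into independent components, in particular if $d=1$, then $\mathcal E(f)$ consists of the densities $cf^\lambda$, as in [6].

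For $g\in\mathcal E(f)$, both likelihoods are maximized separately in each $\pi_j\theta$, so $M_g=M_f$ on all samples. This is the easy direction of our three theorems. The following lemma concludes the other direction.

**Lemma 2.1.** *Let $g$ be a continuous positive density. If $\nabla\sigma=A\nabla\rho$ in the sense of distributions for a constant matrix $A$, then $g\in\mathcal E(f)$.*

*Proof.* Mollify $\rho$ and $\sigma$ with the same compactly supported kernel, obtaining $\rho_1$ and $\sigma_1$. For large $R$, the function $\rho_1(x)-|x|^2/R^2$ attains its minimum over $\{|x|\le R\}$ at an interior point. At that point $H=\nabla^2\rho_1$ is positive definite and $S=\nabla^2\sigma_1=AH$ is symmetric. Hence $A^{\mathsf T}=H^{-1}S$ is similar to $H^{-1/2}SH^{-1/2}$, and is diagonalizable over $\mathbb R$.

Let $V_j$ be the eigenspaces of $A^{\mathsf T}$, with distinct eigenvalues $\lambda_j$. For $v\in V_j$ we have $\partial_v(\sigma-\lambda_j\rho)=0$. Writing $\Delta_vh=h(\cdot+v)-h$, we get $\Delta_v\sigma=\lambda_j\Delta_v\rho$. For $v\in V_i$ and $w\in V_j$ with $i\ne j$, it follows that
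$$\lambda_i\Delta_v\Delta_w\rho=\Delta_v\Delta_w\sigma=\lambda_j\Delta_v\Delta_w\rho,$$
so $\Delta_v\Delta_w\rho=0$. Adding the components $\pi_jx$ one at a time gives $\rho(x)=\sum_j\rho(\pi_jx)$ and $\sigma(x)=\sum_j\lambda_j\rho(\pi_jx)$. Since $g$ is integrable and $\rho\ge0$, every $\lambda_j$ is positive. ∎

Call a $C^2$ function on $\mathbb R^d$ *pinned* if 0 is its only minimizer and its Hessian at 0 is positive definite.

**Lemma 2.2.** *Let $F_a$ be $C^2$ functions depending on a finite-dimensional parameter $a$, with $F_a(t)$ and $\nabla^2F_a(t)$ continuous in $(a,t)$. Suppose that $F_a(t)\to\infty$ as $|t|\to\infty$, uniformly for $a$ near $a_0$, and that $F_{a_0}$ is pinned. Then $F_a$ is pinned for every $a$ near $a_0$ such that $\nabla F_a(0)=0$.*

*Proof.* For some $r>0$ and all $a$ near $a_0$, the Hessian of $F_a$ is positive definite on $\{|t|\le r\}$. The critical point 0 is then the only minimizer on this ball. Uniform growth and compactness give $F_a(t)>F_a(0)$ for all $|t|\ge r$ when $a$ is close enough to $a_0$. ∎

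We also use a classical fact on Cauchy's equation [1]. A function defined near $0\in\mathbb R^d$ that is additive for small arguments, and is measurable or continuous at 0, is linear near 0.

## 3. The minimal covering sample size

Following [5, 6], the *minimal necessary sample size* (MNSS) of $f$ is the least $N$ such that, for each $n\ge N$, every positive density satisfying $(S_n)$ lies in $\mathcal E(f)$. It is $\infty$ if there is no such $N$.

In [6] the covering sample size is defined through the likelihood equation. Without log-concavity a root of that equation need not be an MLE, so we work with residuals instead. Let
$$R_n=\{\mathbf y\in(\mathbb R^d)^n: 0\text{ minimizes }F_{\mathbf y}\},\qquad U_n=\{y_1:\mathbf y\in R_n\}.$$
Thus $U_n$ is the set of all residuals $x_i-\theta$ with $\theta\in M_f(\mathbf x)$. Appending an observation at 0 shows that $U_n\subset U_{n+1}$. The *minimal covering sample size* (MCSS) is
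$$N_f=\inf\{n: U_n\text{ is dense in }\mathbb R^d\}.$$
Since $U_1$ is compact, $N_f\ge2$.

Under (A1), the gradient $\varphi$ is a homeomorphism of $\mathbb R^d$ onto an open convex set $K$ [14, Theorem 26.5], and $0\in K$. We measure the asymmetry of $K$ by
$$\gamma_f=\inf\{\gamma\ge1:-K\subset\gamma K\}\in[1,\infty].$$

**Lemma 3.1.**

(i) *If $n<N_f$, there is a positive density $g\notin\mathcal E(f)$, as smooth as $f$, with $M_g=M_f$ on all samples of size $n$. Hence $\mathrm{MNSS}\ge N_f$.*

(ii) *Under (A1), $N_f=\lceil1+\gamma_f\rceil$, and $K\subset-(n-1)K$ for all $n\ge N_f$.*

**Example 3.1.** For $d=1$ and $K=(-P^-,P^+)$ we have $\gamma_f=\max(P^-,P^+)/\min(P^-,P^+)$. So $N_f$ is the MCSS of [6].

*Proof of Lemma 3.1.* (i) As in [6, Example 4.2], we alter $f$ on a set that no residual visits. Take a nonzero smooth function $\chi\ge0$ supported in a ball disjoint from $U_n$, and let $g=cfe^{-\chi}$. Apart from the factor $c^n$, the likelihood is unchanged on $M_f(\mathbf x)$ and is not increased elsewhere. Hence $M_g(\mathbf x)=M_f(\mathbf x)$. If $g$ were in $\mathcal E(f)$, we would have $\chi=\sum_j(\lambda_j-1)\rho\circ\pi_j$. Boundedness of $\chi$ would force all $\lambda_j=1$, and so $\chi=0$.

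(ii) Here $\mathbf y\in R_n$ if and only if $\sum_i\varphi(y_i)=0$. Since $K$ is convex, $\varphi(U_n)=K\cap(-(n-1)K)$ for $n\ge 2$. An open convex set is the interior of its closure, so $U_n$ is dense if and only if $-K\subset(n-1)K$. For the same reason, the infimum defining $\gamma_f$ is attained when it is finite. The condition therefore reads $n-1\ge\gamma_f$. ∎

## 4. MLE characterization for log-concave location families

**Theorem 4.1.** *Let $f$ satisfy (A1) and let $g$ be any density. Then $g\in\mathcal E(f)$ if and only if $(S_n)$ holds for one sample size $n\ge\max\{3,N_f\}$, or for infinitely many $n$. Moreover,*
$$\mathrm{MNSS}=\max\{3,\lceil1+\gamma_f\rceil\}$$
*if $d=1$, or $f$ is even, or $\gamma_f>1$. In the remaining case the MNSS is 2 or 3.*

The proofs in [2, 6] derive Cauchy's equation for the score of $g$. Here $g$ has no score to begin with. We derive the equation instead for the minimizers of linear perturbations of $\sigma+\rho$. This part of the argument is local, and it will be used again in Section 5.

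**Lemma 4.1.** *Let $f$ satisfy (A1) or (A2), and let $g$ be any density satisfying $(S_n)$ for some $n\ge3$. Then, in a neighbourhood of 0, the function $\sigma$ is finite and $C^1$, and $\nabla\sigma=A\varphi$ for a constant matrix $A$.*

*Proof.* On some ball $\{|x|<2R\}$, $\rho$ is $C^1$ and strictly convex. There $\varphi$ is continuous and injective, hence a homeomorphism onto an open neighbourhood of 0. We write $\varphi^{-1}$ for its inverse.

If $\theta\in M_f(\mathbf x)$, then $\rho(x_1-\theta)\le\sum_i\rho(x_i)$, so $\theta\to0$ as $\mathbf x\to0$. Choose $r<R$ such that $|\theta|<R$ whenever all $|x_i|\le r$. By strict convexity, such a sample has a unique MLE $\theta(\mathbf x)$, and
$$\theta(\mathbf x)=0\iff\sum_i\varphi(x_i)=0. \tag{4.1}$$
In particular, (2.1) applies to all small $y_1,\dots,y_n$ whose scores sum to zero.

*Step 1: $\sigma$ is bounded near 0 and continuous at 0.* There is a set $E$ of finite positive measure on which $\sigma\le C_0<\infty$. By continuity of translations in $L^1$ (Steinhaus' argument), $\bigcap_i(E-y_i)$ is nonempty when all $y_i$ are small. For small $u$, apply (2.1) to
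$$\mathbf y=\big(u,\varphi^{-1}(-\varphi(u)),0,\dots,0\big),$$
with $t$ in this intersection. Since $\sigma\ge0$, we get $\sigma(u)\le nC_0$.

For small $w$, let $u=\varphi^{-1}(-(n-1)\varphi(w))$. Inequality (2.1) for $(u,w,\dots,w)$ and $t=-w$ gives
$$(n-1)\sigma(w)\le\sigma(u-w).$$
Thus the finite number $\ell=\limsup_{w\to0}\sigma(w)$ satisfies $(n-1)\ell\le\ell$. As $n\ge3$, we conclude that $\ell=0$.

*Step 2: $\sigma$ is continuous near 0.* Let $\sigma^+$ and $\sigma^-$ be the upper and lower semicontinuous envelopes of $\sigma$. Both are finite near 0. Fix a small $u$ and put $v=\varphi^{-1}(-\varphi(u))$. Choose $u_k\to u$, $v_k\to v$ and $t_k\to0$ such that
$$\sigma(u_k)\to\sigma^+(u),\qquad\sigma(v_k)\to\sigma^+(v),\qquad\sigma(u_k+t_k)\to\sigma^-(u).$$
The points $w_k=\varphi^{-1}(-\varphi(u_k)-\varphi(v_k))$ tend to 0. Inequality (2.1) for $(u_k,v_k,w_k,0,\dots,0)$ gives
$$\sigma(u_k)+\sigma(v_k)\le\sigma(u_k+t_k)+\sigma(v_k+t_k)+\sigma(w_k+t_k)+(n-3)\sigma(t_k).$$
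The last two terms tend to 0 by Step 1. Hence $\sigma^+(u)+\sigma^+(v)\le\sigma^-(u)+\sigma^+(v)$, so $\sigma$ is continuous at $u$.

*Step 3: Cauchy's equation.* Let $B$ be a closed ball about 0, of radius at most $r$, on which $\sigma$ is continuous. Put $s=\sigma+\rho$, and let $Y(p)$ be the set of minimizers of $s(y)-p\cdot y$ over $B$. It is nonempty, and each of its points satisfies $\rho(y)\le s(y)\le r|p|$. So $Y(0)=\{0\}$, and $Y(p)$ shrinks to $\{0\}$ as $p\to0$.

Take small $p_1,\dots,p_n$ with sum zero, and any $y_i\in Y(p_i)$. Let $\theta=\theta(\mathbf y)$. The points $y_i-\theta$ are small, hence in $B$, so $s(y_i-\theta)\ge s(y_i)-p_i\cdot\theta$. Summing over $i$,
$$\sum_is(y_i-\theta)\ge\sum_is(y_i).$$
On the other hand, $\sum_i\sigma(y_i-\theta)\le\sum_i\sigma(y_i)$ by $(S_n)$. Subtracting gives $\sum_i\rho(y_i-\theta)\ge\sum_i\rho(y_i)$. Uniqueness of the MLE forces $\theta=0$, and (4.1) yields
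$$\sum_i\varphi(y_i)=0. \tag{4.2}$$

Apply (4.2) with $(p,-p,0,\dots,0)$. It shows that $\varphi$ takes a single value $h(p)$ on $Y(p)$, and that $h$ is odd. Apply it next with $(p,q,-p-q,0,\dots,0)$. It shows that $h(p+q)=h(p)+h(q)$. Since $h$ is continuous at 0, there is a matrix $L$ such that
$$Y(p)=\{\varphi^{-1}(Lp)\}\quad\text{for all small }p. \tag{4.3}$$

*Step 4: $L$ is invertible.* Suppose that $Lp=0$ for some small $p\ne0$. Then $Y(\pm p)=\{0\}$, so $s(y)\ge|p\cdot y|$ on $B$. Choose $\delta>0$ such that $D=\{\rho\le\delta\}\subset B$. Let $\mu$ be the largest constant with $s(y)\ge\mu|p\cdot y|$ on $D$. Then $1\le\mu<\infty$.

Given $x_0\in D$, define $\theta_k=\theta(x_k,0,\dots,0)$ and $x_{k+1}=x_k-\theta_k$. Since $\theta_k$ is an MLE for both densities,
$$\rho(x_{k+1})+(n-1)\rho(-\theta_k)\le\rho(x_k),\qquad s(x_{k+1})+(n-1)s(-\theta_k)\le s(x_k).$$
The first inequality keeps $x_{k+1}$ and $-\theta_k$ in $D$. It also gives $\sum_k\rho(-\theta_k)<\infty$, so $\theta_k\to0$. By the likelihood equation, $\varphi(x_{k+1})=-(n-1)\varphi(-\theta_k)\to0$. Hence $x_k\to0$, that is, $x_0=\sum_k\theta_k$. The second inequality now gives
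$$s(x_0)\ge(n-1)\sum_ks(-\theta_k)\ge(n-1)\mu\sum_k|p\cdot\theta_k|\ge(n-1)\mu\,|p\cdot x_0|.$$
This holds for every $x_0\in D$. Since $n-1\ge2$, it contradicts the maximality of $\mu$.

*Step 5: conclusion.* Put $P(y)=L^{-1}\varphi(y)$. By (4.3), $Y(P(y))=\{y\}$ for small $y$. For small $y$ and $y'$ we therefore have
$$P(y)\cdot(y'-y)\le s(y')-s(y)\le P(y')\cdot(y'-y).$$
Since $P$ is continuous, $s$ is differentiable near 0 with gradient $P$. The lemma follows with $A=L^{-1}-I$. ∎

The matrix $A$ is determined by $f$ and $g$, because $\varphi$ maps neighbourhoods of 0 onto neighbourhoods of 0. In particular, it does not depend on $n$.

*Proof of Theorem 4.1.* Assume $(S_n)$ for some $n\ge3$, and let $K_n=K\cap(-(n-1)K)$. This set is open and convex, contains 0, and is mapped into itself by $b\mapsto-b/(n-1)$. The sets
$$W_j=\varphi^{-1}\big(\{b\in K_n:|b|<(n-1)^j\varepsilon\}\big),\qquad j\ge0,$$
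are therefore connected open neighbourhoods of 0. We show by induction that $\sigma$ is finite and $C^1$ on $W_j$, with $\nabla\sigma=A\varphi$. For $j=0$ and small $\varepsilon$, this is Lemma 4.1.

For $u\in W_{j+1}$, the point $w(u)=\varphi^{-1}(-\varphi(u)/(n-1))$ lies in $W_j$. Let $u'$ and $u''$ be near $u$, and put $t=u''-u'$. Inequality (2.1) for $(u',w(u'),\dots,w(u'))$ gives
$$\sigma(u')\le\sigma(u'')+(n-1)\big[\sigma(w(u')+t)-\sigma(w(u'))\big]. \tag{4.4}$$
By the induction hypothesis, the last term is finite and equals $-A\varphi(u)\cdot t+o(|t|)$ as $u',u''\to u$.

Inequality (4.4) also holds with $u'$ and $u''$ exchanged. So, near $u$, the function $\sigma$ is either everywhere finite or everywhere infinite. Since $W_{j+1}$ is connected and contains 0, $\sigma$ is finite on it. The two inequalities then give $\sigma(u'')-\sigma(u')=A\varphi(u)\cdot t+o(|t|)$, which completes the induction.

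Thus $\nabla\sigma=A\varphi$ on $\varphi^{-1}(K_n)$. If $n\ge N_f$, then $K_n=K$ by Lemma 3.1(ii). If $(S_n)$ holds for infinitely many $n$, the corresponding sets $K_n$ exhaust $K$. In both cases $\nabla\sigma=A\varphi$ on $\mathbb R^d$, and Lemma 2.1 gives $g\in\mathcal E(f)$.

Together with Lemma 3.1, this proves $N_f\le\mathrm{MNSS}\le\max\{3,N_f\}$. If $\gamma_f>1$, then $N_f\ge3$ and the bounds coincide. If $d=1$ or $f$ is even, the next example shows that $n=2$ is insufficient. ∎

**Example 4.1.** For $d=1$ we use the device of [2] and [6, Example 4.1]. Let
$$\sigma(x)=\int_0^x\big(\varphi(y)+\varphi(y)^3\big)\,dy. \tag{4.5}$$
Then $\sigma\ge\rho$, so $e^{-\sigma}$ is integrable. The map $b\mapsto b+b^3$ is odd and strictly increasing, so $\sigma'(y_1)+\sigma'(y_2)$ has the sign of $\varphi(y_1)+\varphi(y_2)$. Hence $(S_2)$ holds, although $\sigma$ is not a multiple of $\rho$.

For even $f$ in any dimension, take $\sigma=\rho+\rho^2$. Both functions are even and strictly convex, so both MLEs of two points are the midpoint. On no line through 0 is $\sigma$ a multiple of $\rho$, so $g\notin\mathcal E(f)$.

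## 5. MLE characterization for location families with non-monotone score

Without log-concavity the likelihood equation may have many roots, and the MLE may jump as the sample varies. One extra observation, placed near the mode, is enough to deal with this.

**Theorem 5.1.** *Let $f$ satisfy (A2) and let $g$ be any positive density. Then $g\in\mathcal E(f)$ if and only if $(S_n)$ holds for one sample size $n\ge N_f+1$, or for infinitely many $n$. Consequently,*
$$N_f\le\mathrm{MNSS}\le N_f+1 .$$

In this section we fix $r,\kappa>0$ such that $\nabla^2\rho\ge\kappa I$ on $\{|x|\le2r\}$, and put $\delta=\inf_{|x|\ge r/2}\rho(x)>0$. The symbol $\varphi^{-1}$ denotes the local inverse of $\varphi$ at 0. By (A2), $\log(1+\rho)$ is Lipschitz, so
$$1+\rho(x+y)\le e^{C|y|}\,(1+\rho(x)). \tag{5.1}$$
We first show that every point is eventually covered, and give a criterion for $N_f$ to be finite.

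**Lemma 5.1.** *Under (A2), $\bigcup_nU_n=\mathbb R^d$. If, in addition, $\varphi$ and $\nabla^2\rho$ are bounded and*
$$\rho(u)\le\rho(u+t)+C_1(1+\rho(t))\quad\text{for all }u,t, \tag{5.2}$$
*then $N_f<\infty$.*

*Proof.* Fix $u$. For large $m$ let $z=\varphi^{-1}(-\varphi(u)/m)$. Then $|z|=O(1/m)$ and $m\rho(z)=O(1/m)$. The function $F(t)=\rho(u+t)+m\rho(z+t)$ has a critical point at 0. For large $m$ it is convex on $\{|t|\le r\}$, and for $|t|\ge r$ it satisfies $F(t)\ge m\delta>F(0)$. Hence $u\in U_{m+1}$.

Under the additional assumptions, the estimates on $z$ and the convexity are uniform in $u$. For $|t|\ge r$, (5.1) and (5.2) give
$$F(t)-F(0)\ge m\rho(z+t)-C_2\big(1+\rho(z+t)\big)-m\rho(z),$$
with $C_2$ independent of $u$, $t$ and $m$. Since $\rho(z+t)\ge\delta$, the right side is positive for all $m$ beyond a threshold independent of $u$ and $t$. ∎

*Proof of Theorem 5.1.* Assume $(S_n)$ with $n\ge3$. By Lemma 4.1, $\sigma$ is $C^1$ with $\nabla\sigma=A\varphi$ on a small open ball $Z$ about 0. We prove the following claim.

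> If $a$ lies in the closure of $U_{n-1}$, then $\sigma$ is $C^1$ near $a$, and $\nabla\sigma-A\varphi$ is constant near $a$.

*Step 1: a stable sample containing $a$.* Take $\mathbf y\in R_{n-1}$ with $\varepsilon=|y_1-a|$ small. Put
$$z=\varphi^{-1}\big(\varphi(y_1)-\varphi(a)\big),\qquad G(t)=\rho(a+t)-\rho(y_1+t)+\rho(z+t).$$
Then $\nabla G(0)=0$. As $\varepsilon\to0$, we have $z\to0$ and $G(0)\to0$. We may thus assume that $z\in Z$ and $|z|\le r/2$.

For small $\varepsilon$, uniform continuity of $\nabla^2\rho$ on compact sets gives $\nabla^2G\ge\frac\kappa2I$ on $\{|t|\le r\}$. For $|t|\ge r$ we have $\rho(z+t)\ge\delta$. By the mean value theorem, (A2) and (5.1),
$$|\rho(a+t)-\rho(y_1+t)|\le C_a\,\varepsilon\,\big(1+\rho(z+t)\big),$$
where $C_a$ depends only on $f$ and $a$. For small $\varepsilon$ it follows that $G(t)\ge\delta/2>G(0)$ for all $|t|\ge r$. So $G$ is pinned.

None of these conditions on $\varepsilon$ involves $y_2,\dots,y_{n-1}$, so a suitable $\mathbf y$ exists. We fix it. Since 0 minimizes $F_{\mathbf y}$, the function
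$$F_{(a,y_2,\dots,y_{n-1},z)}=F_{\mathbf y}+G$$
is pinned.

*Step 2: moving the first $n-1$ observations freely.* Let $\mathbf x=(x_1,\dots,x_{n-1})$ range over a product $O$ of small open balls about $a,y_2,\dots,y_{n-1}$. Set
$$z(\mathbf x)=\varphi^{-1}\Big(-\sum_{i<n}\varphi(x_i)\Big)\in Z,\qquad T(\mathbf x)=\sum_{i<n}\sigma(x_i).$$
The function $T$ is finite because $g$ is positive. By Lemma 2.2, if $O$ is small enough, then $F_{(\mathbf x,z(\mathbf x))}$ is pinned for every $\mathbf x\in O$. So (2.1) applies to these samples.

Write $\mathbf x+t=(x_1+t,\dots,x_{n-1}+t)$. Use (2.1) at $\mathbf x$ with shift $t$, and at $\mathbf x+t$ with shift $-t$. This gives
$$\sigma(z(\mathbf x))-\sigma(z(\mathbf x)+t)\ \le\ T(\mathbf x+t)-T(\mathbf x)\ \le\ \sigma(z(\mathbf x+t)-t)-\sigma(z(\mathbf x+t)).$$
For small $t$, the two bounds involve $\sigma$ only on $Z$. Both equal
$$-A\varphi(z(\mathbf x))\cdot t+o(|t|)=\sum_{i<n}A\varphi(x_i)\cdot t+o(|t|).$$
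Hence $t\mapsto T(\mathbf x+t)$ is $C^1$. Integrating along a segment, we obtain, whenever $\mathbf x$ and $\mathbf x+t$ lie in $O$,
$$T(\mathbf x+t)-T(\mathbf x)=\sum_{i<n}J(x_i,t),\qquad J(v,t):=\int_0^1A\varphi(v+\xi t)\cdot t\,d\xi .$$

*Step 3: separating the variables.* Freeze $x_i=y_i$ for $i\ge2$. For $v$ near $a$ and small $t$, the last identity becomes
$$\sigma(v+t)-\sigma(v)=J(v,t)+e(t), \tag{5.3}$$
where $e$ is measurable and does not depend on $v$. Passing from $v$ to $v+t+t'$ in the two possible orders, we find
$$J(v,t)+J(v+t,t')=J(v,t')+J(v+t',t).$$
So the $C^1$ field $A\varphi$ has zero circulation around all small parallelograms near $a$. It is therefore a gradient $\nabla\Psi$ near $a$.

With $\tau=\sigma-\Psi$, equation (5.3) reads $\tau(v+t)-\tau(v)=e(t)$. Thus $e$ is additive for small arguments. Being measurable, it is linear. So $\tau$ is affine near $a$, which proves the claim.

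*Step 4: conclusion.* If $n\ge N_f+1$, then $n\ge3$ and $U_{n-1}$ is dense, so the claim applies at every point. If $(S_n)$ holds for infinitely many $n$, it applies at every point by Lemma 5.1. In both cases $\nabla\sigma-A\varphi$ is locally constant on $\mathbb R^d$ and vanishes on $Z$, so it vanishes everywhere. Lemma 2.1 gives $g\in\mathcal E(f)$. The lower bound on the MNSS is Lemma 3.1(i). ∎

## 6. MLE characterization for continuous location families

We now drop both (A1) and (A2). The target may have many global modes and may be nowhere differentiable.

**Theorem 6.1.** *Let $f$ be any target and let $g$ be a continuous positive density. Then $g\in\mathcal E(f)$ if and only if $(S_n)$ holds for infinitely many $n$.*

The last step of the proof compares the kernels of two linear maps, which is the idea behind Osband's principle [13, 8, 4]. Step 2 replaces the identification hypothesis made in those papers.

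*Proof.* Assume $(S_n)$ for infinitely many $n$. For $q\in C_c^\infty(\mathbb R^d)$, define the smooth functions
$$F_q(t)=\int\rho(y+t)q(y)\,dy,\qquad G_q(t)=\int\sigma(y+t)q(y)\,dy .$$
The linear maps $\Lambda(q)=\nabla F_q(0)$ and $\Gamma(q)=\nabla G_q(0)$ are the distributions $\nabla\rho$ and $\nabla\sigma$. By Lemma 2.1, it suffices to show that $\Gamma=A\Lambda$ for some matrix $A$.

*Step 1: if $q\ge0$ and $q\ne0$, then $F_q$ and $G_q$ have a common minimizer.* We may assume that $\int q=1$. Choose empirical measures $\mu_n$ of $n$ points in $\operatorname{supp}q$ that converge weakly to $q(y)\,dy$. The functions $t\mapsto\int\rho(y+t)\,d\mu_n(y)$ and $t\mapsto\int\sigma(y+t)\,d\mu_n(y)$ converge locally uniformly to $F_q$ and $G_q$. For infinitely many $n$ they have a common minimizer $t_n$. These points are bounded, because $\rho\to\infty$ at infinity and $\operatorname{supp}q$ is compact. Any limit point minimizes both $F_q$ and $G_q$.

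In particular, if $q\ge0$ and $F_q$ is pinned, then $\Gamma(q)=0$.

*Step 2: there is a nonnegative $p\in C_c^\infty$ such that $F_p$ is pinned.* Fix a nonzero $k\ge0$ in $C_c^\infty$ and a level $l>\min F_k$. The function $u=(l-F_k)_+$ is nonzero, Lipschitz and compactly supported. Let $p=u*k$, so that $F_p(t)=\int F_k(y+t)u(y)\,dy$. We have $F_k\ge l-u$ everywhere, with equality where $u>0$. Therefore
$$F_p(t)-F_p(0)\ge\int u(y)\big(u(y)-u(y+t)\big)\,dy=\frac12\int\big(u(y+t)-u(y)\big)^2dy .$$
The right side is positive for $t\ne0$. Taking $t=\varepsilon v$ and letting $\varepsilon\to0$, we also get $v\cdot\nabla^2F_p(0)v\ge\int(\partial_vu)^2>0$ for $v\ne0$.

*Step 3: $\ker\Lambda\subset\ker\Gamma$.* First let $q\ge0$ with $\Lambda(q)=0$. By Lemma 2.2, $F_{p+\varepsilon q}$ is pinned for all small $\varepsilon\ge0$. Step 1 gives $\Gamma(p+\varepsilon q)=0$ for these $\varepsilon$, so $\Gamma(q)=0$.

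Next, $\Lambda(p(\cdot-v))=\nabla F_p(v)$. By the inverse function theorem, these values cover a neighbourhood of 0. Taking positive multiples, we see that $\Lambda$ maps the nonnegative test functions onto $\mathbb R^d$.

Now let $q\in\ker\Lambda$ be arbitrary. Choose test functions $q_1\ge|q|$ and $q_2\ge0$ with $\Lambda(q_2)=-\Lambda(q_1)$. Then
$$q=(q+q_1+q_2)-(q_1+q_2)$$
is a difference of nonnegative elements of $\ker\Lambda$. Hence $\Gamma(q)=0$.

Thus $\Gamma$ factors through $\Lambda$, that is, $\Gamma=A\Lambda$. ∎

**Remark 6.1.** The substitution $x=e^y$ turns a scale family on $(0,\infty)$ into the location family of $e^yf(e^y)$. All three theorems therefore have scale versions, with the classes $cx^{\lambda-1}f(x)^\lambda$. In particular, the half-line case of [6, Theorem 5.1] holds for every measurable competitor.

## 7. Examples

### 7.1. The Gaussian distribution

For $\rho(x)=|x|^2/2$ we have $K=\mathbb R^d$ and $N_f=2$. The admissible decompositions are the orthogonal ones, so $\mathcal E(f)$ is the set of centred nondegenerate Gaussian densities. By Theorem 4.1, if the sample mean is a location MLE for a density $g$ on all samples of one size $n\ge3$, then $g$ equals a centred Gaussian density at every point. This is the conclusion of [2] without its differentiability assumption.

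### 7.2. The Student and Cauchy distributions

After an affine change of variables, the $d$-variate Student law with $\nu>0$ degrees of freedom has $\rho(x)=\alpha\log(1+|x|^2)$, where $\alpha=(\nu+d)/2$. Condition (A2) holds. In [6, Section 7.7], only a scale characterization is obtained for this law.

**Corollary 7.1.** *Let $n\ge3$. A positive density $g$ shares a location MLE with this Student density on all samples of size $n$ if and only if $g(x)=c(1+|x|^2)^{-\beta}$ for some $\beta>d/2$. The statement fails for $n=2$. Thus $\mathrm{MNSS}=3$ for all $\nu$ and $d$.*

*Proof.* For the sample $(a,-a)$,
$$\exp\big(F_{(a,-a)}(t)/\alpha\big)=(1+|t|^2+|a|^2)^2-4(t\cdot a)^2\ \ge\ (|t|^2+1-|a|^2)^2+4|a|^2,$$
with equality exactly when $t$ and $a$ are collinear. The minimizers are therefore $t=0$ if $|a|\le1$, and $t=\pm\sqrt{|a|^2-1}\,a/|a|$ if $|a|>1$. The corresponding points $a+t$ fill $\mathbb R^d$. Hence $N_f=2$, and Theorem 5.1 applies for $n\ge3$.

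A decomposition with $m\ge2$ would give $2v\cdot w=|v|^2|w|^2$ for all $v\in V_1$ and $w\in V_2$. Replacing $v$ by $-v$ shows that this is impossible. So $\mathcal E(f)$ consists of the normalized integrable powers of $f$.

For $n=2$ and $d=1$, define $\sigma$ by (4.5). It is even, strictly increasing on $[0,\infty)$, at least $\rho$, and not a multiple of $\rho$. The function $t\mapsto\sigma(a+t)+\sigma(-a+t)$ is even, and its derivative has the sign of $F_{(a,-a)}'$. On $[0,\infty)$ both functions therefore decrease up to $\sqrt{(a^2-1)_+}$ and increase afterwards, so they have the same minimizers.

For $n=2$ and $d\ge2$, use the radial function $\sigma(|x|)$. Projecting $t$ onto the line $\mathbb Ra$ decreases both $|t+a|$ and $|t-a|$, which reduces the problem to $d=1$. ∎

### 7.3. Student mixtures

Let $f$ be a finite mixture of Student densities with a unique global mode, at which the Hessian is nondegenerate. It may be skewed and may have secondary modes. The functions $\varphi$, $\nabla^2\rho$ and $\rho(x)-\eta\log(1+|x|)$ are bounded, for a suitable $\eta>0$. So (A2) holds, and (5.2) follows from $1+|u|\le(1+|u+t|)(1+|t|)$. By Lemma 5.1 and Theorem 5.1, the MNSS is finite.

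### 7.4. The hyperbolic distribution

Let $f(x)\propto\exp\big(-\alpha\sqrt{1+|x|^2}+\beta\cdot x\big)$ on $\mathbb R^d$, with $|\beta|<\alpha$. After a translation, $f$ satisfies both (A1) and (A2). The set $K$ is the open ball with centre $-\beta$ and radius $\alpha$, so $\gamma_f=(\alpha+|\beta|)/(\alpha-|\beta|)$. Theorem 4.1 gives
$$\mathrm{MNSS}=\max\Big\{3,\Big\lceil\frac{2\alpha}{\alpha-|\beta|}\Big\rceil\Big\}$$
in every dimension. For $\beta\ne0$ this equals $N_f$, while the Student law has $\mathrm{MNSS}=N_f+1$. Both bounds of Theorem 5.1 are therefore attained.

### 7.5. The asymmetric Laplace distribution

Let $d=1$ and $\rho(x)=\max\{\tau x,(\tau-1)x\}$, with $\tau\in(0,1)$ irrational. The MLE is the order statistic of rank $\lceil n\tau\rceil$. We have $U_n=\mathbb R$ once $1<\lceil n\tau\rceil<n$, so $N_f$ is finite.

However, for any finite set of sample sizes, all $\tau'$ close enough to $\tau$ give the same MLE, and for $\tau'\neq\tau$ the corresponding density is not in $\mathcal E(f)$. Hence the MNSS is infinite. So infinitely many sample sizes are needed in Theorem 6.1, and the upper bounds in Theorems 4.1 and 5.1 do not extend to all continuous targets.

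## 8. Discussion and open problems

Monotonicity of the score is not needed for a location MLE characterization. Under (A1) or (A2), the sample size required is determined, to within one observation, by the size at which the residuals fill the space.

We have not settled that last observation in every case. Under (A1), the only undecided case is that of a non-even target in dimension $d\ge2$ with $K=-K$, where two observations might sometimes suffice. Under (A2), we do not know whether $\mathrm{MNSS}=N_f$ whenever $N_f\ge3$.

It is also open whether $g$ may be allowed to vanish in Theorem 5.1, and whether continuity of $g$ can be weakened to measurability in Theorem 6.1.
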